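\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{u^\dagger}
\newcommand{\sd}{s^\dagger}
\newcommand{\Rot}{\mathcal{R}}

\title{A Logarithmic Clock for the Iris System: On the Phase Response of a Piecewise Linear Limit Cycle Near a Heteroclinic Orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A limit cycle that passes close to a chain of saddles can be very sensitive to a brief perturbation at one phase and almost indifferent to it at another. Shaw, Chiel and Thomas (2011) made this precise for a piecewise linear oscillator, the iris system, by finding its infinitesimal phase response curve (iPRC) and the behavior of that curve in the heteroclinic limit. The known derivations either follow a linearized perturbation through all later boundary crossings, or solve an adjoint equation with jump conditions justified by a general theory of phase in nonsmooth systems. Here we give a short, self-contained proof that needs neither. We write down a weighted sum of the logarithms of the two local coordinates. It advances at a constant rate inside each linear region, and its jump at a boundary is quadratic in the distance from the cycle. It therefore agrees with the asymptotic phase up to a quadratic error, and the iPRC is its gradient.
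\end{abstract}

\noindent keywords: (MSC database)
\begin{itemize}
\item 34C05 Location of integral curves, singular points, limit cycles
\item 37C27 Periodic orbits of vector fields and flows
\item 37C29 Homoclinic and heteroclinic orbits
\end{itemize}

\section{Introduction}

Many motor rhythms alternate between long pauses and quick transitions. A natural model for such a rhythm is a stable limit cycle that visits the neighborhoods of several saddle points in turn. How readily an input can retime the rhythm is then a question about the phase response of a cycle close to a heteroclinic orbit.

To set the terminology, take a stable cycle of period $T=4\tau$ and label its points $\gamma(\theta)$ by a phase $\theta\in\R/4\Z$, so that $t\mapsto\gamma(t/\tau)$ is a solution. A point $\xi_0$ with trajectory $\xi(t)$ has \emph{asymptotic phase} $\phi(\xi_0)\in\R/4\Z$ if
\begin{equation}\label{eq:phase}
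\|\xi(t)-\gamma(\phi(\xi_0)+t/\tau)\|\to0\qquad\text{as }t\to\infty.
\end{equation}
At most one phase has this property. The \emph{infinitesimal phase response curve} (iPRC) for a displacement in the direction $\eta$ is
\begin{equation}\label{eq:iprc}
Z(\eta,\theta)=\lim_{\epsilon\to0^+}\frac{\phi(\gamma(\theta)+\epsilon\eta)-\theta}{\epsilon},
\end{equation}
where the numerator is the representative modulo $4$ nearest to zero. Thus an advance counts as positive.

Piecewise linear oscillators are a main source of exact iPRCs \cite{Coombes2008,Coombes2024}. Shaw, Chiel and Thomas \cite{SCT} introduced the \emph{iris system}, a ring of four linear saddles, and computed its iPRC by summing the first order timing changes that a perturbation produces in all later passages. The journal version of that work is \cite{SPCT}. Park \cite{ParkThesis} and Park, Shaw, Chiel and Thomas \cite{PSCT} later developed an adjoint method with jump conditions for piecewise smooth systems, and applied it to a nonsymmetric generalization of the iris system. That method presupposes a phase function with suitable differentiability, which is supplied by the theory of Shirasaka, Kurebayashi and Nakao \cite{SKN}.

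We reprove the main theorem of \cite{SCT} using only one-variable calculus and continuity. The proof rests on one explicit function, Equation \eqref{eq:clock}, which we check to be an almost perfect clock. The existence of the asymptotic phase, its differentiability at the cycle and the value of its derivative all come from this check. No result from the papers above is assumed. The relation of the argument to earlier ideas is described in \S\ref{sec:discussion}.

\section{The iris system and the main theorem}\label{sec:system}

We use the nondimensional form of the system in \cite{SCT}, with the squares numbered from zero. Fix $\lambda>1>a>0$, and let
\[
\Rot=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad c=\Bigl(\frac a2-1,\,-\frac a2-1\Bigr).
\]
For $k\in\Z$, the square $S_k=S_{k+4}$ consists of the points $\xi$ whose \emph{local coordinates} $(s,u)=\Rot^k\xi-c$ lie in $[-1,1]^2$. Inside each square the flow is
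\begin{equation}\label{eq:flow}
\dot s=-\lambda s,\qquad \dot u=u.
\end{equation}
Since $\Rot c-c=(2,a)$, consecutive squares meet along an edge on which
\begin{equation}\label{eq:glue}
(x,1)\text{ in }S_k\quad\text{is the point}\quad(1,x+a)\text{ in }S_{k+1}\qquad(-1\le x\le 1-a).
\end{equation}
A trajectory reaching this edge continues into $S_{k+1}$. The full system lives on a torus and has absorbing gaps between the squares, but the trajectories considered here never meet the gaps or the outer edges. At $a=0$ the four saddles form a heteroclinic cycle. When there is a limit cycle, we put its phase origin at its entry into $S_0$.

\begin{thm}[Shaw, Chiel and Thomas \cite{SCT}]\label{thm:main}
Let $\lambda>1>a>0$ and $\rho(u)=u^\lambda-u+a$. Suppose that $\rho$ has two distinct positive roots. Let $\ud$ be the smaller one, and put
\[
\sd=(\ud)^\lambda,\qquad \tau=\log(1/\ud),\qquad D=\ud-\lambda\sd .
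\]
\begin{enumerate}
\item The iris system has an asymptotically stable limit cycle of period $4\tau$, which enters every square at $(1,\ud)$ and leaves it at $(\sd,1)$.

\item Let $\theta=k+\varphi$ with $k\in\{0,1,2,3\}$ and $\varphi\in[0,1)$. Let $\eta$ be a unit vector in the $L_1$ norm, and write $(\eta_s,\eta_u)=\Rot^k\eta$. Then
\begin{equation}\label{eq:main}
Z(\eta,\theta)=\frac{\eta_s(\sd)^{1-\varphi}+\eta_u(\ud)^{\varphi}}{D\tau}.
\end{equation}
For a displacement backward across an edge ($\varphi=0$ and $\eta_s>0$), this formula gives the limit as $\varphi\to0^+$, while the value at $\varphi=0$ itself is
\begin{equation}\label{eq:edge}
Z(\eta,k)=\frac{\eta_u-\ud\eta_s}{D\tau}.
\end{equation}
The responses in the stable and unstable directions are largest in magnitude at the boundaries between squares.

\item Fix $\lambda$ and let $a\to0$. Then the hypothesis on $\rho$ eventually holds, and $\ud=a+o(a)$. The response in the unstable direction diverges for every $\varphi\in[0,1)$. The response in the stable direction diverges for $\varphi\in(1-1/\lambda,1)$ and tends to zero for $\varphi\in[0,1-1/\lambda]$.
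\end{enumerate}
\end{thm}

Displacements across an edge are set aside in the proof in \cite{SCT}. Formula \eqref{eq:main} does not give their one-sided response, so we have added \eqref{eq:edge} to cover them.

Lemma \ref{lem:cycle} in \S\ref{sec:cycle} gives the limit cycle. Lemmas \ref{lem:clock} and \ref{lem:phase} in \S\ref{sec:response} give the asymptotic phase and hence the iPRC. The heteroclinic limit is taken in \S\ref{sec:limit}, and \S\ref{sec:isochrons} records a consequence for the isochrons.

\section{The limit cycle}\label{sec:cycle}

The function $H(s,u)=su^\lambda$ is constant along \eqref{eq:flow}. A trajectory starting at $(s,u)\in(0,1]^2$ therefore leaves its square at $(H(s,u),1)$, after a time $\log(1/u)$. By \eqref{eq:glue}, its successive exit coordinates are
\begin{equation}\label{eq:map}
x_0=H(s,u),\qquad x_{j+1}=g(x_j),\qquad\text{where } g(x)=(x+a)^\lambda,
\end{equation}
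for as long as $x_j<1-a$.

\begin{lem}\label{lem:cycle}
Under the hypothesis of Theorem \ref{thm:main}, $\tau>0$ and $D>0$. The curve $\gamma$ given in $S_k$ by
\begin{equation}\label{eq:gamma}
\gamma(k+\varphi)=\bigl((\sd)^\varphi,(\ud)^{1-\varphi}\bigr),\qquad 0\le\varphi\le1,
\end{equation}
is an asymptotically stable limit cycle of period $4\tau$. There is a $\kappa<1$ such that every trajectory starting near $\gamma$ satisfies
\begin{equation}\label{eq:contract}
|x_j-\sd|\le\kappa^j|x_0-\sd|\qquad(j\ge0).
\end{equation}
\end{lem}

\begin{proof}
Since $\rho>0$ on $[1,\infty)$, we have $\ud<1$, and so $\tau>0$. The equation $\rho(\ud)=0$ says that $\sd+a=\ud$. Hence the trajectory from $(1,\ud)$, which reaches $(\sd,1)$ at time $\tau$, enters the next square at $(1,\ud)$. This is the periodic orbit \eqref{eq:gamma}. It crosses the shared edges at interior points, so every nearby point lies in the quadrant $(0,1]^2$ of one of the squares.

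A strictly convex function has negative slope at the smaller of two roots. Thus $g'(\sd)=\lambda(\ud)^{\lambda-1}=1+\rho'(\ud)<1$, which is equivalent to $D>0$. So $g$ contracts a small interval about its fixed point $\sd\in(0,1-a)$, and \eqref{eq:contract} follows.

The arc \eqref{eq:gamma} is the entire level set $H=\sd$ in the compact set $[0,1]^2$. A point of that set is therefore close to the arc if and only if $H$ is close to $\sd$ there. Along a trajectory $H$ takes the successive values $x_j$, so \eqref{eq:contract} gives asymptotic stability.
\end{proof}

\begin{rem}
Lemma \ref{lem:cycle} proves Part 1 of Theorem \ref{thm:main}.
\end{rem}

\section{Response to an instantaneous perturbation}\label{sec:response}

\subsection{A logarithmic clock}

Any function $A\log s+B\log u$ changes at a constant rate along \eqref{eq:flow}. When a trajectory crosses the edge \eqref{eq:glue}, the function changes by $B\log(x+a)-A\log x$, and this is stationary at $x=\sd$ if $A:B=\sd:\ud$. Accordingly, we define
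\begin{equation}\label{eq:clock}
\Phi(s,u)=\frac{\sd\log s+\ud\log(u/\ud)}{D\tau}
\end{equation}
and call $k+\Phi(s,u)$ the \emph{clock reading} at the point $(s,u)$ of $S_k$. At a crossing, the reading jumps by
\[
J(x)=1+\Phi(1,x+a)-\Phi(x,1).
\]

\begin{lem}\label{lem:clock}
Within a square, $\dot\Phi=1/\tau$ along every trajectory in $(0,1]^2$. The clock reading at $\gamma(\theta)$ is $\theta$. Moreover, $J(x)=O((x-\sd)^2)$ as $x\to\sd$.
\end{lem}

\begin{proof}
By \eqref{eq:flow}, $\dot\Phi=(\ud-\lambda\sd)/(D\tau)=1/\tau$. Since $\Phi(1,\ud)=0$, it follows that $\Phi=\varphi$ at the point \eqref{eq:gamma}. In particular $\Phi(\sd,1)=1$, so $J(\sd)=0$. Finally, $J$ is smooth and
\begin{equation}\label{eq:Jprime}
D\tau\,J'(x)=\frac{\ud}{x+a}-\frac{\sd}{x},
\end{equation}
which vanishes at $x=\sd$.
\end{proof}

\subsection{The asymptotic phase}

\begin{lem}\label{lem:phase}
Every point $\xi_0\in S_k$ sufficiently near $\gamma$ has an asymptotic phase. If its local coordinates are $(s,u)$, then
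\begin{equation}\label{eq:series}
\phi(\xi_0)=k+\Phi(s,u)+\sum_{j\ge0}J(x_j)\pmod 4,
\end{equation}
and the sum is $O\bigl((H(s,u)-\sd)^2\bigr)$.
\end{lem}

\begin{proof}
By \eqref{eq:contract} and Lemma \ref{lem:clock}, $|J(x_j)|\le C\kappa^{2j}(x_0-\sd)^2$, with $C$ independent of $j$ and $\xi_0$. This gives the convergence of the sum and the bound on it.

Let $\psi$ denote the right side of \eqref{eq:series}, and let $\Theta(t)$ be the clock reading at $\xi(t)$, the squares being numbered $k,k+1,\dots$ without reduction modulo $4$. The quantity $\Theta(t)-t/\tau$ is constant between crossings and jumps by $J(x_0),J(x_1),\dots$ at the crossings. Hence it converges to $\psi$.

Let $\gamma(\vartheta(t))$ be a point nearest to $\xi(t)$ on the arc \eqref{eq:gamma} of the current square. By Lemma \ref{lem:cycle}, the distance between these two points tends to zero. Their clock readings are $\vartheta(t)$ and $\Theta(t)$, and $\Phi$ is uniformly continuous near the arc. Therefore
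\[
\vartheta(t)=\Theta(t)+o(1)=\psi+t/\tau+o(1).
\]
Since $\gamma$ is uniformly continuous, \eqref{eq:phase} holds with $\phi(\xi_0)=\psi$.
\end{proof}

\subsection{The infinitesimal phase response curve}

Displacing a point of the cycle by $\epsilon\eta$ makes $H-\sd=O(\epsilon)$, so the sum in \eqref{eq:series} is $O(\epsilon^2)$. The limit \eqref{eq:iprc} therefore exists, and it is the directional derivative of $\Phi$ in a square containing the displaced point. At the point \eqref{eq:gamma},
\begin{equation}\label{eq:grad}
\nabla\Phi=\frac1{D\tau}\Bigl(\frac{\sd}{s},\frac{\ud}{u}\Bigr)=\frac{\bigl((\sd)^{1-\varphi},(\ud)^\varphi\bigr)}{D\tau}.
\end{equation}
In the coordinates of $S_k$ the direction $\eta$ is $\Rot^k\eta=(\eta_s,\eta_u)$, and we obtain \eqref{eq:main} whenever small displacements stay in $S_k$. They fail to do so only if $\varphi=0$ and $\eta_s>0$. In that case they lie in $S_{k-1}$, where the direction is $(\eta_u,-\eta_s)$, and \eqref{eq:grad} at $\varphi=1$ gives \eqref{eq:edge}.

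Write $(Z_s(\varphi),Z_u(\varphi))$ for the vector \eqref{eq:grad}. Because $0<\sd<\ud<1$, the positive function $Z_s$ increases on $[0,1]$ and the positive function $Z_u$ decreases. The stable response thus peaks at the exit edge and the unstable response at the entry edge, both with height $1/(D\tau)$.

\begin{rem}
This completes Part 2 of Theorem \ref{thm:main}.
\end{rem}

\section{Phase response in the limit $a\to0$}\label{sec:limit}

For small $a$ we have $\rho(2a)=(2a)^\lambda-a<0$, whereas $\rho(0)=\rho(1)=a>0$. So $\rho$ has two positive roots, and $\ud<2a$. It follows that
\[
0<\ud-a=(\ud)^\lambda<(2a)^\lambda=o(a).
\]
Also $\tau\to\infty$ and $D\sim\ud=e^{-\tau}$, so that
\[
Z_u(\varphi)\sim\frac{e^{(1-\varphi)\tau}}{\tau},\qquad
Z_s(\varphi)\sim\frac{e^{(1-\lambda+\lambda\varphi)\tau}}{\tau}.
\]
The ratio $e^{b\tau}/\tau$ diverges if $b>0$ and tends to zero if $b\le0$. The first exponent is positive for all $\varphi<1$, and the second is positive exactly when $\varphi>1-1/\lambda$. In the edge case \eqref{eq:edge}, the response in the stable direction is $-\ud/(D\tau)\sim-1/\tau$, which also tends to zero.

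\begin{rem}
This proves Part 3, and with it Theorem \ref{thm:main}.
\end{rem}

\section{Isochrons}\label{sec:isochrons}

The isochrons, or level sets of $\phi$, were computed numerically in \cite{SCT}. Although the theorem does not need it, the series \eqref{eq:series} describes them exactly. Let $u^\ddagger<1$ be the larger root of $\rho$, and put $s^\ddagger=(u^\ddagger)^\lambda=u^\ddagger-a$. The map $g$ is increasing, and $g(x)-x=\rho(x+a)$ is positive on $(0,\sd)$ and negative on $(\sd,s^\ddagger)$. Hence $x_j\to\sd$ monotonically whenever $0<x_0<s^\ddagger$. Such a trajectory eventually comes near $\gamma$, and its earlier crossings contribute only finitely many terms to the sum. So \eqref{eq:series} holds on the whole region $0<H<s^\ddagger$ of each quadrant $(0,1]^2$.

The right side of \eqref{eq:Jprime} equals $a(x-\sd)/(x(x+a))$, so $J(x)>0$ for $x\ne\sd$. Off the cycle, the clock is therefore always slow, and the series is the exact amount by which it lags.

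\section{Discussion}\label{sec:discussion}

\subsection{Comparison with direct summation}

The exit map and the treatment of Parts 1 and 3 are condensed forms of those in \cite{SCT}. The difference lies in Part 2, which is the substance of the theorem. In \cite{SCT} the perturbation is linearized in the first square and propagated through the later squares, and the resulting series of timing changes is evaluated. To justify that calculation fully, one must also control its infinitely many remainders uniformly. With the clock \eqref{eq:clock}, no crossing contributes anything at first order. The series is only bounded, never evaluated or differentiated, and the iPRC is read off at the point where the perturbation occurs.

\subsection{Comparison with the adjoint method}

The closest earlier work is \cite{ParkThesis,PSCT}. Along the cycle, $\nabla\Phi$ solves the adjoint equation. The conditions $\dot\Phi=1/\tau$ and $J'(\sd)=0$ are the normalization and tangential matching conditions of \cite{PSCT}, so these conditions are not new. In \cite{PSCT} they are derived as necessary properties of a phase function whose existence and regularity are established separately, in \cite{SKN}, and the iPRC is then found from an eigenvector of a product of jump matrices and matrix exponentials. Here the two conditions are checked for an explicit function, and Lemma \ref{lem:phase} shows in a few lines that they are sufficient. This removes both the matrix calculation and the general theory behind it. The adjoint method of course applies much more widely, whereas our argument uses the explicit local flow.

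\subsection{Related ideas}

Measuring phase near a saddle by the logarithm of the unstable coordinate underlies the homoclinic phase response curve of Brown, Moehlis and Holmes \cite{BMH}. The term in $\log s$ in \eqref{eq:clock} is the correction needed when the point of reentry depends on the point of exit. Weighted sums of logarithms are familiar as Lyapunov functions for Lotka--Volterra systems and heteroclinic cycles \cite{HS}. Obtaining an asymptotic phase from a convergent sum of timing errors is classical \cite[Chapter IX]{Hartman}. The contribution here is to combine these devices, with weights equal to the cycle's own exit and entry coordinates, so that the timing errors are quadratic.

\end{document}
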